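\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{sectsty}
\allsectionsfont{\centering \normalfont \scshape}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fl}{\mathrm{Fl}}

\title{Simple ideals of Lie algebras with Airy structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
We determine which complex simple Lie algebras occur as factors of a semisimple Lie algebra admitting an Airy structure. They are the classical ones and $\mf g_2$, and every product of these is a factor of an indecomposable example. The algebras $\mf f_4$, $\mf e_6$, $\mf e_7$, $\mf e_8$ are not ideals of any finite-dimensional Lie algebra with an Airy structure. This extends the work of Hadasz and Ruba on simple Lie algebras, where only $\mf{sl}_2$, $\mf{sp}_4$ and $\mf{sp}_{10}$ appear. We also correct their classification, which has seven members rather than six, and answer their question on cyclic vectors. The same method shows that a reductive group with an \'etale module has no exceptional simple factor.
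\end{abstract}

\tableofcontents

\section{Introduction}

A quantum Airy structure for an $n$-dimensional Lie algebra $\mf g$ consists of operators
\begin{equation}
L_i=\hbar\partial_i-\tfrac12A_{ijk}x^jx^k-\hbar B_{ij}^kx^j\partial_k-\tfrac{\hbar^2}{2}C_i^{jk}\partial_j\partial_k-\hbar D_i,\qquad 1\le i\le n,
\end{equation}
in $n$ variables, such that the $\hbar^{-1}L_i$ obey the commutation relations of a basis of $\mf g$. Kontsevich and Soibelman \cite{KS} isolated this notion as the algebraic content of topological recursion \cite{EO}.

The first example with $\mf g$ simple was found in \cite{ABCD}. Hadasz and Ruba \cite{HR} then showed that a simple $\mf g$ must be $\mf{sl}_2$, $\mf{sp}_4$ or $\mf{sp}_{10}$, and asked for an extension to semisimple Lie algebras. Their semisimple examples are built from the same simple factors, and they proved that $\mf{sl}_3\times\mf{sl}_2$ and $\mf g_2\times\mf{sl}_2$ admit no Airy structures. We know of no later progress on this problem. Our main result decides which factors are possible.

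\begin{theorem}\label{thm:main}
For a nonzero complex semisimple Lie algebra $\mf s$ the following are equivalent.
\begin{enumerate}
\item $\mf s$ is an ideal of a finite-dimensional Lie algebra with an Airy structure.
\item $\mf s$ is an ideal of a semisimple Lie algebra with an indecomposable Airy structure.
\item Every simple factor of $\mf s$ is of type $A$, $B$, $C$, $D$ or $G_2$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{HR} also asserts that each of the three simple algebras has exactly two Airy structures. This needs a correction.

\begin{theorem}\label{thm:simple}
Up to isomorphisms and gauge transformations, $\mf{sp}_4$ has exactly three Airy structures. Together with the results of \cite{HR} for the other simple Lie algebras, this gives seven in total.
\end{theorem}

We obtain three further results. The base point of an Airy structure for a semisimple Lie algebra need not be a cyclic vector, which settles a question in \cite[Section 3]{HR}. There are infinitely many Airy structures with just three simple factors. Finally, Burde, Globke and Minchenko \cite{BGM} asked whether a reductive group with an \'etale module can have an exceptional simple factor. They excluded $F_4$ and $E_8$, even as Levi factors of arbitrary groups. We exclude $G_2$, $E_6$ and $E_7$ for reductive groups. We do not obtain a list of all Airy structures for semisimple Lie algebras.

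The two halves of Theorem \ref{thm:main} use different ideas. For nonexistence we perform Hamiltonian reduction by the complement of a simple ideal $\mf s$. The result has dimension only $2\dim\mf s$, yet a much larger classical Lie algebra acts on it. This reduces the problem to a few $\mf s$-modules, which are ruled out by induction on slices. For existence we realize cotangent bundles of isotropic flag varieties as reductions of linear spaces. Alternating chains of orthogonal and symplectic groups go back to Kraft and Procesi \cite{KP}, quiver descriptions of these cotangent bundles appear in \cite{Li}, and \cite{BGM} uses chains of general linear groups to build \'etale modules. The difficulty here is that every group in the chain must be semisimple.

Section \ref{sec:prelim} fixes the language. Sections \ref{sec:general} and \ref{sec:exceptional} prove the implication $1\Rightarrow3$ of Theorem \ref{thm:main} and treat \'etale modules. Section \ref{sec:simple} proves Theorem \ref{thm:simple}. Section \ref{sec:examples} contains the constructions, including the implication $3\Rightarrow2$; the implication $2\Rightarrow1$ is trivial. Open problems are mentioned in Section \ref{sec:outlook}. Standard facts, quoted as (F1)--(F6), are collected in Appendix \ref{app}.

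\section{Preliminaries}\label{sec:prelim}

Lie algebras and modules are complex and finite-dimensional. References to \cite{HR} are to its arXiv version.

\begin{definition}
An Airy datum $(\mf g,W,\Omega)$ consists of an affine symplectic space $W$ of dimension $2\dim\mf g$, a hamiltonian action of $\mf g$ with at most quadratic moment map $\ell:W\to\mf g^*$, and a point $\Omega\in\ell^{-1}(0)$ at which $d\ell$ is surjective.
\end{definition}

Airy data are the classical limits of Airy structures, taken up to gauge transformations. Every Airy datum can be quantized, uniquely so if $\mf g$ is semisimple \cite[Section 2]{HR}. We therefore work only with Airy data. We shall also need the analogous notion without the condition on the dimension.

\begin{definition}
Let $M$ be a symplectic $\mf h$-module with moment map $\ell(v)(X)=\frac12\omega(Xv,v)$. A regular zero is a point of $\ell^{-1}(0)$ whose annihilator in $\mf h$ vanishes. The set of regular zeros is denoted by $\Sigma_s$.
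\end{definition}

If $\ell(v)=0$, then $\mf hv$ is isotropic. The kernel of $d\ell$ at $v$ is $(\mf hv)^\perp$, so $d\ell$ is surjective exactly when the annihilator of $v$ vanishes. Thus $\Sigma_s$ is smooth with tangent spaces $(\mf hv)^\perp$, and a regular zero is an Airy datum when $\dim M=2\dim\mf h$.

\begin{proposition}[{\cite[Section 3]{HR}}]\label{prop:HR}
Let $(\mf g,W,\Omega)$ be an Airy datum with $\mf g$ semisimple.
\begin{enumerate}
\item One may take $W$ to be a symplectic $\mf g$-module.
\item There is a unique $J\in\mf g$ with $J\Omega=\Omega$, and it is semisimple. If $\lambda_i$ are the eigenvalues of $\mathrm{ad}_J$, those of $J$ on $W$ are $\pm(1+\lambda_i)$.
\item Join two simple factors of $\mf g$ if both act nontrivially on some irreducible submodule of $W$. The datum is indecomposable if and only if this graph is connected.
\end{enumerate}
\end{proposition}

For a space $V$ with a nondegenerate symmetric or skew form, $\mf l(V)$ denotes $\mf{so}(V)$ or $\mf{sp}(V)$. Writing $(x,y)=\epsilon(y,x)$, this algebra is spanned by the operators
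\[
xy:\ z\mapsto(y,z)x-\epsilon(x,z)y .
\]
If $V$ carries no form, we put $\mf l(V)=\mf{sl}(V)$. Modules of exceptional Lie algebras are named by their dimensions.

\section{Simple ideals - general facts}\label{sec:general}

\subsection{Enlarging the ideal}

Let $(\mf g,W,\Omega)$ be any Airy datum and let $\mf s\subseteq\mf g$ be a simple ideal of dimension $d$. Then $\mf g=\mf s\times\mf g'$. By Whitehead's lemma $\mf s$ has a fixed point in $W$, which we take as the origin. The hamiltonians of $\mf s$ are then purely quadratic.

Let $V$ run over the nontrivial irreducible $\mf s$-modules occurring in $W$, one from each dual pair. Equip $V$ with its invariant form if it is self-dual. The algebra $\mf l(V)$ acts on the isotypic components of $V$ and $V^*$. Hence $\mf l=\bigoplus_V\mf l(V)$ acts on $W$ and contains $\mf s$. By Schur's lemma, $\mf s$-invariant linear and bilinear forms on $W$ are $\mf l$-invariant. So $\mf l$ preserves $\omega$ and the hamiltonians of $\mf g'$.

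Let $N$ be the span of the vector fields of $\mf g'$ at $\Omega$. It is isotropic of dimension $\dim\mf g'$, and $\mf l\Omega\subseteq N^\perp$. Thus $T=N^\perp/N$ is symplectic of dimension $2d$, and we may define
\[
\pi:\mf l\to T,\quad \pi(A)=A\Omega \bmod N,\qquad\qquad \xi(A)=\tfrac12\omega(A\Omega,\Omega).
\]

\begin{proposition}\label{prop:basic}
The kernel $\mf k$ of $\pi$ is a subalgebra, $T$ is a symplectic $\mf k$-module, and $\pi$ is $\mf k$-equivariant. Moreover $\mf k\cap\mf s=0$, $\xi|_{\mf s}=0$ and
\begin{equation}\label{eq:form}
\omega(\pi A,\pi B)=\xi([A,B]).
\end{equation}
\end{proposition}
\begin{proof}
The isotropy algebra of $\Omega$ in $\mf l\times\mf g'$ projects isomorphically onto $\mf k$. It acts on the tangent space at $\Omega$ preserving $\omega$, and evaluation of vector fields at $\Omega$ is equivariant. In particular it preserves $N$. The assertions about $\mf s$ follow from the definition of an Airy datum, and \eqref{eq:form} from $\omega(A\Omega,B\Omega)=\xi([A,B])$.
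\end{proof}

In particular, commuting elements of $\mf l$ have orthogonal images in $T$.

\subsection{The kernel of $\pi$}

In the rest of this section $\mf s$ is one of $\mf f_4,\mf e_6,\mf e_7,\mf e_8$, so that $2d=104,156,266,496$ respectively.

\begin{proposition}\label{prop:large}
Suppose that $\mf l(V)\not\subseteq\mf k$. Then there is a decomposition $V=V_0\oplus V_1$, orthogonal if $V$ is self-dual, with $\mf l(V_0)\subseteq\mf k$. Moreover, with $n_0=\dim V_0$, one of the following holds:
\begin{enumerate}
\item $V$ is the adjoint module and $n_0\ge d-4$;
\item $V=\mathbf{56}$ and $n_0\ge46$;
\item $V=\mathbf{27}$ and $n_0\ge21$;
\item $V=\mathbf{26}$, and for some $0\le k\le5$ we have $n_0\ge21-k$ and $\dim T^{\mf l(V_0)}\ge k(k-1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $n=\dim V$. The subalgebra $\mf k_V=\mf k\cap\mf l(V)$ has codimension at most $2d$ in $\mf l(V)$. By (F1) we get $\lfloor n/2\rfloor\le2d$, so by (F4) the module $V$ is one of those listed.

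\emph{The module $\mathbf{27}$.} Let $I\subseteq V$ be a $\mf k_V$-stable subspace of dimension $k$, with a complement $I'$. The abelian subalgebra $\mathrm{Hom}(I,I')$ meets $\mf k$ trivially and has isotropic image in $T$. Hence $k(27-k)\le78$, that is, $k\le3$ or $k\ge24$. So $V$ has a composition factor of dimension $n_0\ge21$. The traceless part of the action of $\mf k_V$ on this factor is an irreducible subalgebra of $\mf{sl}_{n_0}$ of codimension at most $156$. By (F2) it is all of $\mf{sl}_{n_0}$. A Levi subalgebra of $\mf k_V$ then has an ideal $\mf{sl}_{n_0}$. This ideal acts trivially on the remaining composition factors, whose total dimension is at most $6$. This gives $V_0$.

\emph{Self-dual modules.} Let $I$ be a maximal $\mf k_V$-stable isotropic subspace, and let $k=\dim I$. Choose a Levi subalgebra $\mf m\subseteq\mf k_V$ and an $\mf m$-stable decomposition $V=I\oplus V'\oplus I'$, with $I'$ isotropic and $V'=(I\oplus I')^\perp$. Let $\bar{\mf k}$ be the image of $\mf k_V$ in $\mf l(I^\perp/I)=\mf l(V')$. By maximality of $I$, the $\bar{\mf k}$-module $V'$ is an orthogonal sum of nondegenerate irreducible modules. Hence $\bar{\mf k}$ is semisimple, and it is the image of $\mf m$.

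Consider $\mf a=\mf l(V')\oplus V'I'\oplus I'I'$. Its elements preserving $I$ are those of $\mf l(V')$, so $\mf a\cap\mf k\subseteq\bar{\mf k}$. The summand $I'I'$ has dimension $k(k-\epsilon)/2$ and commutes with $\mf a$. Therefore $\dim\pi(\mf a)+\dim\pi(I'I')\le2d$, which gives
\begin{equation}\label{eq:budget}
\dim\mf l(V')-\dim\bar{\mf k}+k(n-k-\epsilon)\le2d .
\end{equation}
As $k\le n/2$, we get $k\le5$ for $\mathbf{26}$ and $\mathbf{56}$, and $k\le2$ for the adjoint module.

Let $h$ be the largest Coxeter number of a simple ideal of $\bar{\mf k}$. By (F3) and \eqref{eq:budget},
\[
(h+1)\left(\tfrac n2-k\right)\ \ge\ \dim\bar{\mf k}\ \ge\ \dim\mf l(V)-2d-k(n-k).
\]
For $\mathbf{26}$ the right side is $221-26k+k^2>14(13-k)$. For $\mathbf{56}$ it is at least $1075$. For the adjoint module it exceeds $n(n-9)/2$. In every case $h>n/2\ge13$. By (F3), the corresponding ideal of $\mf m$ acts on $V$ as a defining module $V_0$ plus a trivial module. The subspace $V_0$ is nondegenerate and lies in $V'$, the ideal is $\mf l(V_0)$, and $n_0>n/2$.

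Since $\bar{\mf k}$ preserves $V_0$, its codimension in $\mf l(V')$ is at least $n_0(n-2k-n_0)$. Put $j=n-k-n_0$, so that $k\le j<n/2$. Then \eqref{eq:budget} gives
\[
j(n-j)-\epsilon k\le2d .
\]
Hence $j\le5$ for $\mathbf{26}$ and $\mathbf{56}$, and $j\le2$ for the adjoint module. The bounds on $n_0=n-k-j$ follow. Finally, for $\mathbf{26}$ the space $\pi(I'I')$ is an isotropic subspace of dimension $k(k-1)/2$ in the symplectic space $T^{\mf l(V_0)}$.
\end{proof}

\subsection{Reduction to a small module}

\begin{proposition}\label{prop:reduce}
The algebra $\mf s$ has a regular zero in $\mf s\oplus\mf s$ or in the appropriate one of the modules
\begin{equation}\label{eq:three}
\mathbf{26}^{\oplus4}\ \ (\mf f_4),\qquad(\mathbf{27}\oplus\mathbf{27}^*)^{\oplus3}\ \ (\mf e_6),\qquad\mathbf{56}^{\oplus5}\ \ (\mf e_7).
\end{equation}
\end{proposition}
\begin{proof}
If $\mf l(V)\subseteq\mf k$, then $\xi$ vanishes on $\mf l(V)$ by \eqref{eq:form}, and we discard $V$. Decompose $T$ under the direct sum of the remaining algebras $\mf l(V_0)$. Let $V_0\otimes U_V$ be the isotypic component of $V_0$, on which the other summands act trivially. By \eqref{eq:form}, $\xi$ vanishes on $[\mf l(V_0),\mf l(V)]$.

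Let $V$ be self-dual. Then $U_V$ has a nondegenerate form of the opposite symmetry. Equivariance of $\pi$ gives a linear map $\beta_V:V_1\to U_V$ with $\pi(xu)=x\otimes\beta_V(u)$ for $x\in V_0$, $u\in V_1$. Extend $\beta_V$ by zero on $V_0$. For $x,y\in V_0$ and $u,v\in V_1$ we have
\begin{equation}\label{eq:comm}
[xu,yv]=-\epsilon(x,y)\,uv+(u,v)\,yx .
\end{equation}
So \eqref{eq:form} yields $(\beta_Vu,\beta_Vv)=-\epsilon\,\xi(uv)$, and this holds for all $u,v\in V$. Regard $\beta_V$ as an element of the symplectic module $V\otimes U_V$. After rescaling $\beta_V$, its moment map for $\mf l(V)$ is $\xi|_{\mf l(V)}$. Its annihilator is spanned by the $uv$ with $u,v\in\ker\beta_V$. By \eqref{eq:comm} it is generated by $\mf l(V_0)$ and $V_0(V_1\cap\ker\beta_V)$, so it lies in $\mf k$.

For $V=\mathbf{27}$, the space $T$ contains $(V_0\otimes U_V)\oplus(V_0^*\otimes U_V^*)$. Let $x\in V_0$, $\chi\in V_0^*$, $v\in V_1$, $\phi\in V_1^*$. Then $\pi(x\otimes\phi)=x\otimes a(\phi)$ and $\pi(v\otimes\chi)=\chi\otimes b(v)$ for linear maps $a,b$, which we extend by zero to $V^*$ and $V$. Extend $\xi$ to $\mf{gl}(V)$ so that it vanishes on $\mf{gl}(V_0)$. The identity
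\[
[x\otimes\phi,v\otimes\chi]=\phi(v)\,x\otimes\chi-\chi(x)\,v\otimes\phi
\]
gives $\langle a\phi,bv\rangle=-\xi(v\otimes\phi)$. Thus a multiple of $\beta_V=(a,b)\in(V\otimes U_V)\oplus(V^*\otimes U_V^*)$ has moment map $\xi|_{\mf l(V)}$. Its annihilator is the traceless part of $\ker b\otimes\ker a$, which lies in $\mf k$ by the same identity.

The point $\beta=(\beta_V)_V$ therefore has moment map $\xi|_{\mf s}=0$ for $\mf s$, and its annihilator in $\mf s$ lies in $\mf s\cap\mf k=0$. It is a regular zero. It remains to bound $m=\dim U_V$, using $\dim T=2d$. Note that $m$ is even when $V$ is orthogonal.

For the adjoint module, $m(d-4)\le2d$ gives $m\le2$. If $m=2$, at most $8$ dimensions of $T$ remain, so every other $U_V$ vanishes. For $\mathbf{56}$, $46m\le266$ gives $m\le5$. For $\mathbf{27}$, $42m\le156$ gives $m\le3$. For $\mathbf{26}$, $m\ge6$ would give
\[
104\ge6(21-k)+k(k-1)\ge114 ,
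\]
so $m\le4$. A regular zero remains regular when further symplectic summands are added, and the claim follows.
\end{proof}

\section{Exceptional Lie algebras - nonexistence}\label{sec:exceptional}

\subsection{Modules without regular zeros}

We begin with a consequence of the symplectic slice theorem; compare \cite[Section 6]{BLLT}. A direct proof is short.

\begin{proposition}\label{prop:slice}
Let $M$ be a symplectic module of a semisimple group $H$. Suppose that $\beta_0$ lies in the closure of $\Sigma_s$ and has reductive stabilizer, with Lie algebra $\mf h_0$. Then the $\mf h_0$-module $M_0=(\mf h\beta_0)^\perp/\mf h\beta_0$ has a regular zero.
\end{proposition}
\begin{proof}
Choose $\mf h_0$-stable decompositions $\mf h=\mf h_0\oplus\mf p$ and $M=\mf h\beta_0\oplus M_0\oplus K$, where $K$ is isotropic and $M_0$ is orthogonal to the other two summands. Moving a nearby regular zero by $H$, we find one of the form $\beta=\beta_0+w+\kappa$, with $w\in M_0$ and $\kappa\in K$ small. For $X\in\mf h_0$ we have $0=\ell(\beta)(X)=\frac12\omega(Xw,w)$, so $w$ is a zero for $\mf h_0$.

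The differential of $\ell$ at $\beta_0$ is injective on $K$, hence so is its differential at $\beta$. If $X\in\mf h_0$ kills $w$, then $X\beta=X\kappa$ lies in $K$ and in the kernel of $d\ell$ at $\beta$. So $X\beta=0$ and $X=0$.
\end{proof}

The modules \eqref{eq:three} belong to a Higgsing chain familiar from six-dimensional gauge theory \cite{BIKMSV,HS}, which suggests the induction below. We need a statement about every point of $\ell^{-1}(0)$, including those with nonclosed orbits.

\begin{proposition}\label{prop:nozero}
The modules \eqref{eq:three} have no regular zeros.
\end{proposition}
\begin{proof}
Let $\mf h$ be one of $\mf{so}_8,\dots,\mf{so}_{11},\mf f_4,\mf e_6,\mf e_7$, and let $\mf d\cong\mf{so}_8$ be its subalgebra of Dynkin index one, as in (F5). Put $\Theta=\mathbf8_v\oplus\mathbf8_s\oplus\mathbf8_c$, and write $\equiv$ for equality of virtual $\mf d$-modules modulo trivial ones. We prove by induction on $\dim\mf h$ that a symplectic $\mf h$-module $M$ with
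\begin{equation}\label{eq:class}
M-2\mf h\equiv2\Theta-2\mf d
\end{equation}
has no regular zero. If $\mf h=\mf d$, the nontrivial part of $M$ has dimension $48$ and contains no isotropic subspace of dimension $28$.

Otherwise the coroots of $\mf d$ have eigenvalues $0,\pm1$ on $M$. So the nontrivial constituents of $M$ are vector or spin modules, $\mathbf{26}$, $\mathbf{27}$, $\mathbf{27}^*$ or $\mathbf{56}$. Using (F5), condition \eqref{eq:class} is solved as follows.
\[
\begin{array}{l|l|l|l}
\mf h&\mf h-\mf d\equiv&\text{nontrivial part of }M&R\\\hline
\mf{so}_k,\ 9\le k\le11&(k-8)\mathbf8_v&(\C^k)^{\oplus(2k-14)}\oplus\text{spin modules}&\C^k\\
\mf f_4&\Theta&\mathbf{26}^{\oplus4}&\mathbf{26}\\
\mf e_6&2\Theta&(\mathbf{27}\oplus\mathbf{27}^*)^{\oplus3}&\mathbf{27}\oplus\mathbf{27}^*\\
\mf e_7&4\Theta&\mathbf{56}^{\oplus5}&\mathbf{56}^{\oplus2}
\end{array}
\]
In particular, the modules \eqref{eq:three} are covered. In each row $R$ is an orthogonal module and $M=(R\otimes\C^2)\oplus M'$. An additional group $\mathrm{SL}_2$ acts on $\C^2$ and commutes with $\mf h$. Writing points of $M$ as $(a,b,c)\in R\oplus R\oplus M'$, its hamiltonians are spanned by $(a,a)$, $(a,b)$ and $(b,b)$. Suppose that $\Sigma_s\ne\emptyset$.

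\emph{Case 1: $(a,a)\ne0$ at some regular zero.} The set $\Sigma_s$ is stable under scalars and $\mathrm{SL}_2$, so it contains $(a,t^2b,tc)$ for all $t\neq0$. Its closure therefore contains $(a,0,0)$, and also $\beta_0=(a_0,0,0)$, where $a_0\ne0$ belongs to the closed orbit in the orbit closure of $a$. The annihilator $\mf h_0\ne\mf h$ of $a_0$ is reductive. By (F6) and Luna's slice theorem \cite{Luna}, it contains a conjugate of $\mf d$, which we may take to be $\mf d$.

The adjoint module of $\mf d$ occurs only once in $\mf h$. Hence $\mf d$ lies in a single simple ideal $\mf h_1$ of $\mf h_0$, and $\mf h_0\equiv\mf h_1$. By (F5), $\mf h_1$ is $\mf f_4$, $\mf e_6$ or some $\mf{so}_k$. Counting eight-dimensional constituents gives $k\le12$, with equality possible only for $\mf h=\mf e_7$. In that case $\mathbf{56}\equiv2\Theta$ restricts to $\mf{so}_{12}$ as two vector modules and a spin module of dimension $32$. It has no invariants, contrary to $a_0\ne0$. So $\mf h_1$ is on our list.

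The slice $M_0$ satisfies $M_0-2\mf h_1\equiv M-2\mf h$. By Proposition \ref{prop:slice} it has a regular zero for $\mf h_0$, hence for $\mf h_1$. This contradicts the induction hypothesis.

\emph{Case 2: $(a,a)=0$ on $\Sigma_s$.} By $\mathrm{SL}_2$-invariance, all three hamiltonians vanish on $\Sigma_s$. Fix $\beta\in\Sigma_s$. Their differentials vanish on $(\mf h\beta)^\perp$, so $\mf{sl}_2\beta\subseteq\mf h\beta$. Thus the annihilator of $\beta$ in $\mf{sl}_2\times\mf h$ is the graph of a homomorphism $\phi:\mf{sl}_2\to\mf h$.

Let $A\in\mf{sl}_2$ be the standard coroot, and put $X=\phi(A)$ and $Z=A+X$. The function $\omega(Zv,v)$ vanishes on $\Sigma_s$ and is critical at $\beta$. So its Hessian vanishes on $(\mf h\beta)^\perp$, which means that $Z$ acts as zero on $(\mf h\beta)^\perp/\mf h\beta$. On $\mf h\beta$ it acts as $\mathrm{ad}_X$, and on $M/(\mf h\beta)^\perp$ as the dual operator. Computing $\tr_MZ^2$ in two ways, we get
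\[
\tr_MX^2+2\dim R=2\,\tr_{\mf h}\,\mathrm{ad}_X^2 .
\]
Normalize the invariant form so that the coroots of long roots have square $2$. Evaluating \eqref{eq:class} on a coroot of $\mf d$ shows that $2\,\tr_{\mf h}\,\mathrm{ad}_Y^2-\tr_MY^2=12(Y,Y)$ for all $Y\in\mf h$. The element $X$ is conjugate into the coroot lattice, so $(X,X)$ is an even integer. Hence $12$ divides $\dim R$. But $\dim R\in\{9,10,11,26,54,112\}$.
\end{proof}

\begin{proof}[Proof of $1\Rightarrow3$ in Theorem \ref{thm:main}]
A simple factor of a semisimple ideal of $\mf g$ is itself an ideal of $\mf g$. If it is $\mf f_4$, $\mf e_6$, $\mf e_7$ or $\mf e_8$, Propositions \ref{prop:reduce} and \ref{prop:nozero} give a regular zero $(x,y)$ in two copies of its adjoint module. The moment map equation reads $[x,y]=0$. Then $x$ and $y$ annihilate this point, so both vanish, which is absurd.
\end{proof}

\subsection{\'Etale modules}

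A $\mf g$-module $E$ is \'etale if $X\mapsto Xo$ is a bijection $\mf g\to E$ for some $o\in E$. Every classical simple Lie algebra is a factor of a reductive Lie algebra with an \'etale module \cite{BGM}. The converse also holds.

\begin{proposition}
If $\mf g$ has an \'etale module, then all its simple ideals are classical.
\end{proposition}
\begin{proof}
The triple $(\mf g,E\oplus E^*,(o,0))$ is an Airy datum, so only an ideal $\mf s=\mf g_2$ remains to be excluded. Write $\mf g=\mf s\times\mf g'$. This time put $\mf l=\bigoplus_V\mf{sl}(V)$, summed over the nontrivial irreducible $\mf s$-modules in $E$, and $T=E/\mf g'o$. As before, the kernel $\mf k$ of $\pi:\mf l\to T$ is a subalgebra acting on $T$. Now $\dim T=14$ and $\mf l=\mf s\oplus\mf k$ as vector spaces. So if the projection of $\mf k$ to $\mf{sl}(V)$ preserves a flag, $G_2$ has an open orbit on the corresponding flag variety.

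Suppose that $\mf{sl}(V)\not\subseteq\mf k$. The projection of $\mf k$ normalizes $\mf k\cap\mf{sl}(V)$, so it is a proper subalgebra of codimension at most $14$. By (F2) it is reducible. Hence $G_2$ has an open orbit on a Grassmannian of $V$. By dimension, either $V=\mathbf7$ or this Grassmannian is the projectivized adjoint module. The latter has a nonconstant rational invariant. We may thus assume that $\mf l=\mf{sl}(\mathbf7)$.

The group $G_2$ has no open orbit on $\mathrm{Gr}(3,\mathbf7)$: the square of the invariant $3$-form divided by the Gram determinant is a nonconstant invariant. A generic flag splits $\mathbf7$ orthogonally, so no collection of composition factors of $\mf k$ has total dimension $3$. The dimensions of these factors are therefore $(7)$, $(6,1)$, $(5,2)$ or $(5,1,1)$, in some order. The image of $\mf k$ in $\mf{sl}_7$, $\mf{sl}_6$, $\mf{sl}_5$, $\mf{sl}_5$ has codimension at most $14,8,4,3$ respectively. By (F2) it is everything, so $\mf k\supseteq\mf{sl}(V_0)$ with $\dim V_0\ge5$.

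The space $T$ contains at most two summands $V_0$ or $V_0^*$. As in the proof of Proposition \ref{prop:reduce}, $\mf k$ then contains the annihilator of two elements of $\mathbf7$ or $\mathbf7^*$. Their annihilator in $\mf g_2$ is nonzero, because $\mathbf7\oplus\mathbf7$ has three independent invariants. This contradicts $\mf k\cap\mf s=0$.
\end{proof}

\section{Simple Lie algebras - corrected classification}\label{sec:simple}

\subsection{Lie algebra $\mf{sp}_4$}

Let $F$ and $\widetilde F$ be the irreducible modules of dimensions $4$ and $5$. By \cite[Section 5]{HR}, an Airy datum for $\mf{sp}_4$ has $W=\Sym^3F$ or $W=F\otimes\widetilde F$. The first module is discarded there on the ground that no candidate for $J$ satisfies the trace formula. In fact the candidate $\frac13(3H_1+H_2)$ does. Also, the two data found there in the second module are isomorphic.

\begin{proposition}\label{prop:sp4}
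There are exactly two isomorphism classes of Airy data for $\mf{sp}_4$ with $W=\Sym^3F$, and exactly one with $W=F\otimes\widetilde F$.
\end{proposition}
\begin{proof}
Conjugate $J$ to $aH_1+bH_2$, with eigenvalues $\pm a,\pm b$ on $F$. Put $p=a^2+b^2$ and $e=a^2b^2$. The weights give
\[
\begin{array}{l|ccc}
&\mf{sp}_4&\Sym^3F&F\otimes\widetilde F\\\hline
\tr\,J^2&12p&42p&26p\\
\tr\,J^4&36p^2-48e&234p^2-276e&74p^2+44e
\end{array}
\]
By Proposition \ref{prop:HR},
\[
\tr_WJ^2=2\tr_{\mf g}J^2+20,\qquad\tr_WJ^4=2\tr_{\mf g}J^4+12\tr_{\mf g}J^2+20 .
\]
Up to the Weyl group, $(a,b)=(1,\frac13)$ for $\Sym^3F$ and $(a,b)=(3,1)$ for $F\otimes\widetilde F$. All automorphisms of $\mf{sp}_4$ are inner and $J$ is regular. So an isomorphism between data with this $J$ is an element of the maximal torus composed with signs on the irreducible summands of $W$. If $J\Omega=\Omega$, then $\ell(\Omega)$ automatically vanishes on all eigenspaces of $\mathrm{ad}_J$ except that of eigenvalue $-2$.

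\emph{The module $\Sym^3F$.} Realize $\mf g$ and $W$ as quadratic and cubic polynomials in $p_1,p_2,q_1,q_2$, with $\{p_i,q_j\}=\delta_{ij}$. The $J$-weights of the variables are $1,\frac13,-1,-\frac13$. Up to scale, $\omega(f,g)$ is obtained by substituting $p_i\mapsto\partial_{q_i}$, $q_i\mapsto-\partial_{p_i}$ in $f$ and applying the result to $g$. The equation $J\Omega=\Omega$ means that
\[
\Omega=\alpha\,p_1^2q_1+\beta\,p_1p_2q_2+\gamma\,p_2^3 .
\]
The eigenspace of eigenvalue $-2$ is spanned by $q_1^2$. Since $\{q_1^2,\Omega\}=-4\alpha\,p_1q_1^2-2\beta\,q_1p_2q_2$, the moment map equation is $4\alpha^2+\beta^2=0$. A regular zero has $\alpha\gamma\ne0$, as otherwise a diagonal element kills it. Using the torus we put $\alpha=\gamma=1$, so $\beta=\pm2i$. The brackets $\{Q,\Omega\}$, grouped by the $J$-weight of $Q$, are
\[
\begin{array}{l|l}
Q&\{Q,\Omega\}\\\hline
p_1^2&2p_1^3\\
p_1p_2&(1+\beta)p_1^2p_2\\
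p_2^2,\ \ p_1q_2&2\beta p_1p_2^2,\quad(1-\beta)p_1^2q_2-3p_1p_2^2\\
p_1q_1,\ \ p_2q_2&-p_1^2q_1-\beta p_1p_2q_2,\quad-3p_2^3\\
q_2^2,\ \ q_1p_2&-2\beta p_1q_2^2-6p_2^2q_2,\quad(\beta-2)p_1p_2q_1-\beta p_2^2q_2\\
q_1q_2&-(2+\beta)p_1q_1q_2-\beta p_2q_2^2-3p_2^2q_1\\
q_1^2&-4p_1q_1^2-2\beta q_1p_2q_2
\end{array}
\]
The entries of each row are linearly independent, so both values of $\beta$ give Airy data. They are not isomorphic, because the torus and the sign preserve $\beta/\alpha$.

\emph{The module $F\otimes\widetilde F$.} It decomposes as $F^\perp\oplus F$, with $F^\perp$ irreducible of dimension $16$. Here $\Omega=v+w+z$, where $v,w\in F^\perp$ have weights $(1,-2)$ and $(0,1)$, and $z\in F$ has weight $(0,1)$. These weight spaces have dimensions $1,2,1$. We have $v\ne0$, since otherwise $H_1\Omega=0$. Also $z\ne0$, since $F^\perp$ has no isotropic subspace of dimension $10$. The torus is transitive on such pairs $(v,z)$, so we fix one.

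Let $Y_1,Y_2$ be root vectors for $(-1,1)$ and $(0,-2)$. The moment map equations are
\[
\omega(Y_1v,w)=0,\qquad\omega(Y_2w,w)=-\omega(Y_2z,z)\ne0 .
\]
As $Y_1v\ne0$, the first confines $w$ to a line. The second then determines $w$ up to sign. The sign change on $F^\perp$, composed with $\exp(i\pi H_1)$, sends $v+w+z$ to $v-w+z$. So there is at most one isomorphism class, and one is constructed in \cite[Section 5.2]{HR}.
\end{proof}

\subsection{Summary}

Proposition \ref{prop:sp4} proves Theorem \ref{thm:simple}. The resulting list is Table \ref{tab}. The rows for $\mf{sl}_2$ and $\mf{sp}_{10}$, and the absence of other simple algebras, are taken from \cite{HR}.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|c}
$\mf g$&$W$&$J$&classes\\\hline
$\mf{sl}_2$&$\Sym^5F$&$\frac13H$&1\\
$\mf{sl}_2$&$\Sym^3F\oplus F$&$H$&1\\
$\mf{sp}_4$&$F\otimes\widetilde F$&$3H_1+H_2$&1\\
$\mf{sp}_4$&$\Sym^3F$&$\frac13(3H_1+H_2)$&2\\
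$\mf{sp}_{10}$&$\Lambda^3_0F$&$\frac13(9H_1+7H_2+5H_3+3H_4+H_5)$&2
\end{tabular}
\caption{Airy data for simple Lie algebras; $F$ is the defining module.}\label{tab}
\end{table}

\section{Semisimple Lie algebras - constructions}\label{sec:examples}

\begin{definition}
Let $X$ be a homogeneous space of a connected algebraic group $S$. A realization of $X$ consists of a semisimple group $G'$, a symplectic $S\times G'$-module $M$ and a zero $v\in M$ of the moment map, such that
\begin{enumerate}
\item $\dim M=2(\dim X+\dim G')$;
\item the annihilator of $v$ projects isomorphically onto the isotropy algebra of a point of $X$.
\end{enumerate}
\end{definition}

Suppose that a semisimple group $S_1$, acting through $S$, has an open orbit on $X$ with finite stabilizer. Translating $v$ by $S$, we may assume that the point in condition 2 belongs to this orbit. Then the annihilator of $v$ in $\mf s_1\times\mf g'$ vanishes, and $(\mf s_1\times\mf g',M,v)$ is an Airy datum. We shall realize enough spaces $X$ to apply this remark.

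\subsection{Products of $\mf{sl}_2$}

The first construction modifies the cyclic example of \cite[Section 6.4]{HR}.

\begin{proposition}\label{prop:P1}
For every $r\ge1$, the $(\mathrm{SL}_2)^r$-space $(\mathbb P^1)^r$ has a realization with $G'=(\mathrm{SL}_2)^{r+1}$ whose graph of simple factors is connected.
\end{proposition}
\begin{proof}
Let $F_1,\dots,F_r$ and $E_1,\dots,E_{r+1}$ be the defining modules of the factors of $S$ and $G'$. Each has a basis $x,y$ of weights $1,-1$. Put
\[
M=\bigoplus_{i=1}^r(F_i\otimes E_i\otimes E_{i+1})\ \oplus\ (\Sym^2E_{r+1}\otimes E_1).
\]
Let $v$ have components $x\otimes y\otimes x$ in the first $r$ summands and $y^2\otimes x$ in the last. Each component is a weight vector, and twice its weight is neither zero nor a root. So the moment map vanishes at $v$. Also $\dim M=8r+6=2(r+3(r+1))$.

An element annihilating $v$ preserves the line of $x$ in every $F_i$. In every $E_j$ it preserves the lines of both $x$ and $y$, so it is diagonal there. Let $t_i$ and $s_j$ be its eigenvalues on $x\in F_i$ and $x\in E_j$. The remaining conditions are
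\[
t_i=s_i-s_{i+1}\quad(1\le i\le r),\qquad s_1=2s_{r+1}.
\]
They determine the $s_j$ uniquely from arbitrary $t_i$. Hence the annihilator projects isomorphically onto a Borel subalgebra of $(\mf{sl}_2)^r$.
\end{proof}

\begin{proposition}
The algebra $\mf{sl}_2\times\mf{sl}_2\times\mf{sl}_2$ has an indecomposable Airy datum in which $\Omega$ does not generate $W$.
\end{proposition}
\begin{proof}
Take $r=1$, $W=M\oplus F_1\oplus F_1^*$ and $\Omega=(v,y,0)$, with $F_1$ and $F_1^*$ isotropic and dually paired. Then $\dim W=18$ and $\ell(\Omega)=0$. No nonzero element of the Borel subalgebra preserving the line of $x$ kills $y$, so $\Omega$ is regular. It lies in the proper submodule $M\oplus F_1$.
\end{proof}

\subsection{Isotropic flag varieties}

For a space $V$ with a form and $a\le\frac12\dim V$, let $\Fl_a(V)$ be the variety of isotropic flags $B_1\subset\dots\subset B_a$ with $\dim B_i=i$. If it is disconnected, we take one component. It is homogeneous under the identity component $L(V)$ of the isometry group. Its dimension is $a(\dim V-a-1)$ for orthogonal $V$ and $a(\dim V-a)$ for symplectic $V$.

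\begin{proposition}\label{prop:step}
Let $D$ be a space of dimension $2a$ with a form, such that $K=L(D)$ is semisimple. Let $V$ carry a form of the opposite symmetry, with $\dim V\ge2a$. If the $K\times S$-space $\Fl_a(D)\times X$ has a realization $(G',M,v)$, then the $L(V)\times S$-space $\Fl_a(V)\times X$ has a realization with group $K\times G'$ and module $M\oplus(D\otimes V)$.
\end{proposition}
\begin{proof}
Let $A_1'\subset\dots\subset A_a'$ be the flag in $D$ associated with $v$. Choose an isotropic complement $A$ of $A'_a$, an isotropic subspace $B\subset V$ of dimension $a$, and a tensor $w\in A\otimes B$ of rank $a$. The moment map vanishes at $w$, because $A$ and $B$ are both isotropic. We take the vector $v+w$.

The number $\dim K-\dim\Fl_a(D)$ equals $a^2+a$ for symplectic $D$ and $a^2$ for orthogonal $D$. In both cases adding $\dim\Fl_a(V)$ gives $a\dim V$. This is condition 1.

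The tensor $w$ identifies $B$ with $A^*\cong A_a'$, and so defines a flag in $B$. Suppose that $Z\in\mf l(D)$ preserves the flag in $D$, and let $Y\in\mf l(V)$. Then $Z+Y$ kills $w$ if and only if $Z$ preserves $A$, $Y$ preserves $B$, and $Y|_B$ corresponds to $Z|_{A_a'}$. The stabilizer of both $A$ and $A_a'$ in $\mf l(D)$ is $\mf{gl}(A_a')$. Hence $Y$ ranges over the stabilizer of the flag in $B$, and it determines $Z$. This is condition 2.
\end{proof}

\begin{proposition}\label{prop:flags}
Let $V_1,\dots,V_r$ be orthogonal spaces and let $1\le a_i\le\frac12\dim V_i$. Then $\prod_i\Fl_{a_i}(V_i)$ has a realization in which $\prod_i\mathrm{Sp}_{2a_i}$ is a factor of $G'$.
\end{proposition}
\begin{proof}
Start from Proposition \ref{prop:P1} and modify one factor at a time. The line $\mathbb P^1$ is the full flag variety of $\mathrm{Sp}_2$. From the full flag variety of $\mathrm{Sp}_{2a}$, Proposition \ref{prop:step} produces $\Fl_a(\C^{2a+2})$ for an orthogonal $\C^{2a+2}$. This is the full flag variety of $\mathrm{SO}_{2a+2}$, since an isotropic $a$-plane lies in exactly one maximal isotropic subspace of each family. A second application produces the full flag variety of $\mathrm{Sp}_{2a+2}$. On reaching $\mathrm{Sp}_{2a_i}$, apply Proposition \ref{prop:step} once more with $V=V_i$.
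\end{proof}

\subsection{Classical Lie algebras and $\mf g_2$}

\begin{proposition}\label{prop:open}
Each of the following actions has an open orbit with finite stabilizer:
\begin{enumerate}
\item $\mathrm{SL}(E)$ on $\Fl_{n-1}(E\oplus E^*\oplus\C)$, where $\dim E=n\ge2$;
\item $G_2$ on $\Fl_1(\mathbf7\oplus\C)\times\Fl_2(\mathbf7)$;
\item $\mathrm{SO}_n\times\mathrm{SO}_{n+1}$ on $\Fl_n(\C^n\oplus\C^{n+1})$, where $n\ge3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $V$ be orthogonal. An isotropic line in $V\oplus\C$ not contained in $V$ is spanned by a unique vector $(u,1)$, with $(u,u)=-1$. Its orthogonal complement modulo the line is identified with $u^\perp\subset V$.

1. The group $\mathrm{SL}_n$ is transitive on this quadric in $V=E\oplus E^*$, with stabilizer $\mathrm{SL}_{n-1}=\mathrm{SL}(E')$. Moreover $u^\perp=E'\oplus E'^*\oplus\C$. The rest of the flag is a point of $\Fl_{n-2}(u^\perp)$, so the claim follows by induction from the trivial case $n=1$.

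2. The group $G_2$ is transitive on this quadric in $\mathbf7$, with stabilizer $\mathrm{SL}_3$. Under $\mathrm{SL}_3$ we have $\mathbf7=E\oplus E^*\oplus\C$. Now apply part 1.

3. The complexified Iwasawa decomposition of the split real form $\mf{so}(n,n+1)$ shows that $\mf{so}_n\times\mf{so}_{n+1}$ is complementary to a Borel subalgebra of $\mf{so}_{2n+1}$.
\end{proof}

\begin{proof}[Proof of $3\Rightarrow2$ in Theorem \ref{thm:main}]
For each simple factor of $\mf s$ choose an action from Proposition \ref{prop:open}. Use the first for $\mf{sl}_n$ and the second for $\mf g_2$. Use the third for $\mf{so}_n$, and also for $\mf{sp}_{2n}$ with $n\ge3$; recall that $\mf{sp}_4\cong\mf{so}_5$. Let $S_1$ be the product of the chosen groups, and realize the product of all the flag varieties by Proposition \ref{prop:flags}. We obtain an Airy datum for $\mf s_1\times\mf g'$. It contains $\mf s$ as an ideal, the factors $\mf{sp}_{2n}$ with $n\ge3$ being supplied by $\mf g'$.

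The graph of simple factors is connected for the module of Proposition \ref{prop:P1}. Each added summand $D\otimes V$ joins the simple factors acting on $V$ to those acting on $D$. So the final graph is connected, and the datum is indecomposable by Proposition \ref{prop:HR}.
\end{proof}

For example, the construction gives an Airy datum for the $45$-dimensional algebra $\mf g_2\times\mf{sp}_4\times(\mf{sl}_2)^7$.

\subsection{Lie algebra $\mf{sl}_2\times\mf{sl}_n\times\mf{sl}_{n+1}$}

The list in Table \ref{tab} is finite. The castling transformation of Sato and Kimura \cite{SK} shows that this fails for three simple factors.

\begin{proposition}\label{prop:castling}
For every $n\ge2$, the algebra $\mf{sl}_2\times\mf{sl}_n\times\mf{sl}_{n+1}$ has an indecomposable Airy datum.
\end{proposition}
\begin{proof}
Let $F,A,B$ have dimensions $2,n,n+1$, and put $W=T^*(F\otimes A\otimes B)\oplus\Sym^3F$. This module has the required dimension and a connected graph. We show for all $n\ge1$ that it has a regular zero whose component $t\in F\otimes A\otimes B$ satisfies the following condition: contraction with some $f\in F^*$ gives an injective map $A^*\to B$. For $n=1$ this is the fourth example in \cite[Section 6.1]{HR}.

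Given such a zero, $t$ embeds $A^*$ in $U=F\otimes B$. The group $\mathrm{SL}(A)$ acts freely on such embeddings, and the quotient is the cone $C$ of nonzero decomposable elements of $\Lambda^nU$. So regular zeros lying over embeddings correspond to regular zeros of $\mf{sl}(F)\times\mf{sl}(B)$ in $T^*C\times\Sym^3F$. The isomorphism $\Lambda^nU\cong\Lambda^{n+2}U^*$ presents $C$ as the analogous quotient for $A'=U/A^*$, which has dimension $n+2$. We get a regular zero for $(F^*,B^*,A')$ whose component is the quotient map $U\to A'$. Its contraction with a nonzero vector of $\ker f$ is injective on $B$, because $A^*\cap(\ker f\otimes B)=0$. This completes the induction.
\end{proof}

\section{Outlook}\label{sec:outlook}

Theorem \ref{thm:main} identifies the simple factors, but the enumeration of all Airy data for semisimple Lie algebras remains open. Any answer must accommodate castling, as well as all open orbits with finite stabilizer on products of the flag varieties in Proposition \ref{prop:flags}. Two smaller questions seem accessible. The first is whether there are finitely many Airy data with two simple factors; Theorem \ref{thm:simple} and Proposition \ref{prop:castling} decide this for one and for three. The second is which irreducible modules of a classical factor can occur in $W$. The method of Section \ref{sec:general} applies to these factors too, and should restrict the possibilities considerably.

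\appendix

\section{Facts from representation theory}\label{app}

Facts (F1)--(F5) follow from Dynkin's work on subalgebras \cite{Dynkin} and the Weyl dimension formula. For (F6) see \cite{Elashvili}.

\begin{itemize}
\item[(F1)] The codimension of a proper subalgebra of a simple Lie algebra is at least the rank of that simple algebra.
\item[(F2)] A proper irreducible subalgebra of $\mf{sl}_n$ has dimension at most $n(n+1)/2$.
\item[(F3)] A simple Lie algebra of rank $r$ and Coxeter number $h$ has dimension $r(h+1)$. Suppose that $h\ge14$ and that it has a nontrivial module of dimension less than $2h$. Then the algebra is classical, and the module is the sum of a trivial module and one defining module (or its dual), of dimension at least $h$.
\item[(F4)] The smallest dimensions of nontrivial irreducible modules are $7,14,27$ for $\mf g_2$; $26,52,273$ for $\mf f_4$; $27,78,351$ for $\mf e_6$; $56,133,912$ for $\mf e_7$; and $248,3875$ for $\mf e_8$.
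\item[(F5)] The simple Lie algebras containing $\mf d=\mf{so}_8$ with Dynkin index one are $\mf{so}_k$ for $k\ge8$, $\mf f_4$, $\mf e_6$, $\mf e_7$ and $\mf e_8$. Such a subalgebra is unique up to conjugacy. Up to triality and trivial summands, the restrictions to $\mf d$ are as follows: $\C^k\equiv\mathbf8_v$; spin modules for $k\ge9$ give sums of $\mathbf8_s$ and $\mathbf8_c$; $\mathbf{26}\equiv\mathbf{27}\equiv\Theta$; and $\mathbf{56}\equiv2\Theta$. The adjoint modules restrict as in the table in the proof of Proposition \ref{prop:nozero}.
\item[(F6)] Generic vectors in $\C^k$, $\mathbf{26}$, $\mathbf{27}$ and $\mathbf{56}$ have annihilators $\mf{so}_{k-1}$, $\mf d$, $\mf f_4$ and $\mf e_6$ respectively. Consequently generic vectors in $\mathbf{27}\oplus\mathbf{27}^*$ and in $\mathbf{56}^{\oplus2}$ have annihilators conjugate to $\mf d$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ABCD} J. E. Andersen, G. Borot, L. O. Chekhov, N. Orantin, \emph{The ABCD of topological recursion}, arXiv:1703.03307.
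\bibitem{BIKMSV} M. Bershadsky, K. Intriligator, S. Kachru, D. R. Morrison, V. Sadov, C. Vafa, \emph{Geometric singularities and enhanced gauge symmetries}, Nucl. Phys. B 481 (1996), 215--252.
\bibitem{BLLT} M. Bulois, C. Lehn, M. Lehn, R. Terpereau, \emph{Towards a symplectic version of the Chevalley restriction theorem}, arXiv:1604.04121.
\bibitem{BGM} D. Burde, W. Globke, A. Minchenko, \emph{\'Etale representations for reductive algebraic groups with factors $\mathrm{Sp}_n$ or $\mathrm{SO}_n$}, Transform. Groups 24 (2019), 769--780.
\bibitem{Dynkin} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras} and \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) 6 (1957), 111--244 and 245--378.
\bibitem{Elashvili} A. G. Elashvili, \emph{Canonical form and stationary subalgebras of points of general position for simple linear Lie groups}, Funct. Anal. Appl. 6 (1972), 44--53.
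\bibitem{EO} B. Eynard, N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007), 347--452.
\bibitem{HR} L. Hadasz, B. Ruba, \emph{Airy structures for semisimple Lie algebras}, arXiv:1911.10453.
\bibitem{HS} A. Hanany, M. Sperling, \emph{Magnetic quivers and negatively charged branes}, arXiv:2208.07270.
\bibitem{KS} M. Kontsevich, Y. Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, arXiv:1701.09137.
\bibitem{KP} H. Kraft, C. Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982), 539--602.
\bibitem{Li} Y. Li, \emph{Quiver varieties and symmetric pairs}, arXiv:1801.06071.
\bibitem{Luna} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire 33 (1973), 81--105.
\bibitem{SK} M. Sato, T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977), 1--155.
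\end{thebibliography}

\end{document}
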